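\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
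\newcommand{\OO}{\mathcal{O}}

\title[Automorphism Groups]{Automorphism Groups of Compact Complex Manifolds: T-Jordan Property, Higher Chern Numbers and K\"ahler Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be a compact complex manifold of dimension \(n\). We prove that every torsion subgroup of \(\Aut(X)\) has an abelian subgroup of index bounded in terms of \(X\), in each of two cases: some product of Chern classes and classes in \(H^1(X,\ZZ)\) has non-zero integral over \(X\); or \(X\) dominates a compact K\"ahler manifold of dimension at least \(n-2\). This property follows for all surfaces, independently of the global spherical shell conjecture, and for all threefolds which contain a surface or have non-zero Euler number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{T-Jordan Property}

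We first recall Lee's extension of the Jordan--Schur theorem.

\begin{theorem}[\cite{Lee}]\label{thm:lee}
For each connected Lie group \(A\) there is an integer \(J\) such that all torsion subgroups of \(A\) have an abelian subgroup of index at most \(J\).
\end{theorem}

\begin{definition}[cf.~\cite{Jia}]
A group is \emph{T-Jordan} if it satisfies the conclusion of Theorem~\ref{thm:lee}. It is \emph{Jordan} if it satisfies this conclusion for finite subgroups.
\end{definition}

All manifolds below are connected, and \(\Aut(X)\) is the group of biholomorphic self-maps of \(X\).

\begin{conjecture}[{\cite[Conjecture~1.3]{Jia}}]\label{conj}
The group \(\Aut(X)\) is T-Jordan for every compact complex manifold \(X\).
\end{conjecture}

Jia and Meng \cite{JM} proved this in Fujiki's class \(\mathcal C\), that is, for manifolds bimeromorphic to compact K\"ahler manifolds. For surfaces, Prokhorov and Shramov \cite{PS} proved the Jordan property, and the main theorem of \cite{Jia} states that torsion subgroups of \(\Aut(X)\) are virtually abelian. The index is bounded in \cite{Jia} except for class VII surfaces with \(b_2>0\) and no curve. A proof of the global spherical shell conjecture, which excludes such surfaces, has recently appeared in \cite{OAI}; see also \cite{Li}.

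Outside class \(\mathcal C\), the results that we know in higher dimension concern finite subgroups. The Jordan property holds for manifolds with non-zero Euler number \cite{MiR}, Hopf manifolds \cite{Sav}, parallelisable manifolds \cite{Gol}, and manifolds of Kodaira dimension at least \(\dim X-2\) \cite{Log}; see \cite{LMZ} for a survey. Conjecture~\ref{conj} asks in addition for a solution of the Burnside problem in \(\Aut(X)\): finitely generated torsion subgroups must be finite (Lemma~\ref{lem:burnside}).

We prove the conjecture for two classes of manifolds of arbitrary dimension.

\subsection{Higher Chern Numbers}

A \emph{higher Chern number} of a compact complex manifold \(X\) of dimension \(n\) is an integer of the form
\begin{equation}\label{eq:higher}
\int_X c_{i_1}(X)\cdots c_{i_l}(X)\,\alpha_1\cdots\alpha_k,
\qquad \alpha_j\in H^1(X,\ZZ),\quad 2(i_1+\dots+i_l)+k=2n.
\end{equation}
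We allow \(l=0\). The case \(k=0\) gives the ordinary Chern numbers. Our first main result turns a non-zero such number into a linear representation that detects all torsion.

\begin{theorem}\label{thm:chern}
Let \(X\) be a compact complex manifold.
\begin{enumerate}
\item If \(X\) has a non-zero Chern number, then \(\Aut(X)\) has a finite-dimensional complex representation with torsion-free kernel.
\item If \(X\) has a non-zero higher Chern number, then the subgroup of \(\Aut(X)\) acting trivially on \(H^1(X,\ZZ)\) has such a representation.
\item If \(X\), or a finite \'etale cover of \(X\), has a non-zero higher Chern number, then \(\Aut(X)\) is T-Jordan.
\end{enumerate}
\end{theorem}

\begin{remark}
No metric, meromorphic function or subvariety is assumed to exist. The theorem applies when \(e(X)\neq0\), when \(\chi(\OO_X)\neq0\), and when \(X\) has a continuous map of non-zero degree to a real \(2n\)-torus. It covers all class VII surfaces with \(b_2>0\), all twistor spaces of closed four-manifolds with non-zero Euler number, and all complex structures on a connected sum of two or more copies of \(S^3\times S^3\).

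Part (3) has no analogue for diffeomorphisms, even for finite groups. Indeed, the product of an elliptic curve and \(\mathbb P^1\) satisfies the hypothesis, and its diffeomorphism group is not Jordan \cite{CPS}.
\end{remark}

\subsection{K\"ahler Defect}

By a \emph{variety} we mean an irreducible reduced compact complex space. The \emph{K\"ahler defect} \(\delta(X)\) of a variety \(X\) is the least value of \(\dim X-\dim Y\) over all dominant meromorphic maps from \(X\) to compact K\"ahler manifolds \(Y\). It vanishes in class \(\mathcal C\), and \(\delta(X)\le\dim X-a(X)\), where \(a(X)\) is the algebraic dimension. Our second main result therefore contains both the case of class \(\mathcal C\) and the case of all surfaces.

\begin{theorem}\label{thm:defect}
Let \(X\) be a compact complex manifold with \(\delta(X)\le2\). Then \(\Aut(X)\) is T-Jordan. More generally, this holds for any compact complex manifold \(X\) such that a finite-index subgroup of \(\Aut(X)\) preserves a non-empty subvariety \(X_0\subseteq X\) with \(\delta(X_0)\le2\).
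\end{theorem}

The defect is realised by a canonical meromorphic fibration, the \emph{K\"ahler reduction} (Lemma~\ref{lem:reduction}). For arbitrary defect we have the following.

\begin{proposition}\label{prop:chi}
Let \(X\) be a compact complex manifold, and let \(F\) be a smooth model of the general fibre of its K\"ahler reduction. If \(\chi(\OO_F)\ne0\), then \(\Aut(X)\) is T-Jordan.
\end{proposition}

In dimension three the two theorems combine as follows.

\begin{corollary}\label{cor:threefold}
Let \(X\) be a smooth compact complex threefold. Each of the following conditions implies that \(\Aut(X)\) is T-Jordan:
\begin{enumerate}
\item \(X\) has a non-zero higher Chern number;
\item \(X\) has a non-constant meromorphic map to a compact K\"ahler manifold;
\item some orbit of \(\Aut(X)\) lies in a proper closed analytic subset;
\item \(X\) contains a compact analytic surface.
\end{enumerate}
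\end{corollary}

\begin{remark}
\hfill
\begin{enumerate}
\item We do not settle Conjecture~\ref{conj} in full. The first case left open is that of threefolds satisfying none of the four conditions above.
\item Our proofs use neither \cite{OAI} nor the results of \cite{Jia}. The argument for surfaces without curves in \cite[\S7]{Jia} takes the centraliser of an element of a torsion group to have finite index, which fails for general torsion groups. Theorem~\ref{thm:chern}(1) replaces that step.
\end{enumerate}
\end{remark}

\section{Preliminaries}

Groups are abstract groups, and they act on complex spaces by biholomorphic maps. A \emph{\(\Gamma\)-bundle} on a space with a \(\Gamma\)-action is a holomorphic vector bundle with a fibrewise linear lift of the action. We call it \emph{T-faithful} if no non-trivial element of finite order in \(\Gamma\) acts as the identity on its total space. For instance, the zero bundle on \(X\) is T-faithful for \(\Aut(X)\).

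We use freely that class \(\mathcal C\) is stable under subvarieties, products, meromorphic images and bimeromorphic maps, and that a variety projective over a variety in class \(\mathcal C\) is again in class \(\mathcal C\) \cite{Fuj,Var}. Every variety has a resolution of singularities to which all its automorphisms lift \cite[Theorem~13.2]{BM}. For Grauert's theorems on coherence, semicontinuity and base change, see \cite[Chapter~III]{BS}.

\begin{definition}
A subgroup \(\Gamma'\le\Gamma\) is \emph{thick} if the indices \([G:G\cap\Gamma']\) are bounded as \(G\) runs over the torsion subgroups of \(\Gamma\).
\end{definition}

A group with a thick T-Jordan subgroup is T-Jordan. Finite-index subgroups are thick, and so are preimages of thick subgroups under homomorphisms. The kernel of a homomorphism to \(\GL_r(\ZZ)\) is thick, by the theorems of Minkowski and Schur. We also need the following result, which goes back to Fujiki and Lieberman in the K\"ahler case.

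\begin{theorem}[{\cite[Corollary~1.4]{JM}}]\label{thm:jm}
If \(Y\) is a manifold in class \(\mathcal C\), then the identity component \(\Aut_0(Y)\) is thick in \(\Aut(Y)\). In particular, \(\Aut(Y)\) is T-Jordan.
\end{theorem}

A group is \emph{locally finite} if its finitely generated subgroups are finite. This property is stable under extensions. Hence virtually solvable torsion groups are locally finite.

\begin{lemma}\label{lem:burnside}
A group is T-Jordan if and only if it is Jordan and its torsion subgroups are locally finite.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let \(J\) be a Jordan constant and \(G\) a locally finite subgroup. For each finite \(H\le G\), the abelian subgroups of index at most \(J\) in \(H\) form a non-empty finite set. These sets form an inverse system under intersection, and its limit contains some family \((A_H)\). The union of the \(A_H\) is an abelian subgroup of \(G\). Its index is at most \(J\), because any \(J+1\) elements of \(G\) lie in one \(H\).
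\end{proof}

\begin{lemma}\label{lem:rigid}
Let \(V\) be a holomorphic vector bundle on a compact complex manifold \(X\), and let \(g\) be a finite-order automorphism of the pair \((X,V)\). Then \(g=\id\) in each of the following cases:
\begin{enumerate}
\item \(g\) fixes a point \(x\) and acts trivially on \(T_xX\oplus V_x\);
\item there are a morphism \(f\colon X\to Y\) with \(f\circ g=f\) and a non-empty fibre \(F\), along which \(f\) is a submersion, such that \(g\) is the identity on \(F\) and on \(V|_F\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Cartan's linearisation, \(g\) is the identity near \(x\), hence on \(X\). The trace of \(g\) on the fibres of \(V\) is then constant and equal to \(\rk V\). The eigenvalues are roots of unity, so they all equal \(1\).

(2) For \(x\in F\), the differential of \(g\) is trivial on \(T_xF\) and on \(T_xX/T_xF\). Having finite order, it is trivial. Now apply (1).
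\end{proof}

The next two lemmas are known. We recall the arguments.

\begin{lemma}[cf.~\cite{BW}]\label{lem:torus}
Let \(A\) be a connected Lie group. There is a compact torus \(T\le A\) such that every finite subgroup of \(A\) has a subgroup of uniformly bounded index lying in a conjugate of \(T\).
\end{lemma}

\begin{proof}
Let \(K\le A\) be a maximal compact subgroup and \(T\le K\) a maximal torus, and embed \(K\) in \(U(m)\). Any finite subgroup of \(A\) is conjugate into \(K\). By Jordan's theorem, a subgroup of bounded index then fixes a point of the flag manifold \(U(m)/U(1)^m\). The stabilisers for the action of \(K\) on this compact manifold are abelian and fall into finitely many conjugacy classes. So they have boundedly many components, and their identity components are conjugate into \(T\).
\end{proof}

\begin{lemma}[cf.~\cite{DS}]\label{lem:aspherical}
Let \(M\) be a closed aspherical manifold with virtually polycyclic fundamental group. There is a constant \(c\) such that every finite group of diffeomorphisms of \(M\) has an abelian subgroup of index at most \(c\) with at most \(c\) generators.
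\end{lemma}

\begin{proof}
Let \(\pi=\pi_1(M)\); its centre is isomorphic to \(\ZZ^d\) for some \(d\). Let \(G\) be a finite group of diffeomorphisms. By \cite{Weh}, \(\Out(\pi)\) embeds in some \(\GL_r(\ZZ)\), so the kernel of \(G\to\Out(\pi)\) has bounded index. This kernel is \(C/\ZZ^d\), where \(C\) is the centraliser of \(\pi\) in the group of all lifts of elements of \(G\) to the universal cover. By a theorem of Conner and Raymond, \(C\) is torsion-free (see \cite[Chapter~3]{LR}). A torsion-free group with a central subgroup \(\ZZ^d\) of finite index is isomorphic to \(\ZZ^d\).
\end{proof}

\section{Manifolds with a Non-zero Higher Chern Number}\label{sec:index}

In this section a group \(\Gamma\) acts on a compact complex manifold \(X\) of dimension \(n\), and \(V\) is a T-faithful \(\Gamma\)-bundle. Put
\begin{equation}\label{eq:W}
\beta=\max_{p\text{ prime}}\dim H^*(X,\mathbb F_p),\quad
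N=n+(n+1)\beta,\quad
E=T_X\oplus V,\quad
W=\bigoplus_{j=0}^N E^{\otimes j}.
\end{equation}
The number \(\beta\) is finite because \(H^*(X,\ZZ)\) is finitely generated.

\begin{theorem}\label{thm:linear}
\hfill
\begin{enumerate}
\item If \(X\) has a non-zero Chern number, then the representation of \(\Gamma\) on \(H^*(X,W)\) has torsion-free kernel.
\item If \(X\) has a non-zero higher Chern number and \(\Gamma\) acts trivially on \(H^1(X,\ZZ)\), then \(\Gamma\) has a finite-dimensional complex representation with torsion-free kernel.
\end{enumerate}
\end{theorem}

We prove both parts together. The classes in \(H^1\) enter through the family of flat line bundles, as in Lusztig's work on higher signatures \cite{Lus}. We use non-unitary characters as well as unitary ones.

\subsection{The Index Bundle}

Fix a non-zero number \eqref{eq:higher}, with \(k=0\) in case (1). Put \(\Lambda=0\) in case (1), and \(\Lambda=H_1(X,\ZZ)/\mathrm{torsion}\) in case (2). Let \(\widetilde X\to X\) be the corresponding cover with deck group \(\Lambda\). The pairs consisting of an element of \(\Gamma\) and a lift of its action to \(\widetilde X\) form a central extension
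\[
1\longrightarrow\Lambda\longrightarrow\widetilde\Gamma\longrightarrow\Gamma\longrightarrow1.
\]

Let \(\widehat\Lambda=\Hom(\Lambda,\CC^*)\). The identifications \((\lambda x,\chi,v)\sim(x,\chi,\chi(\lambda)v)\) on \(\widetilde X\times\widehat\Lambda\times\CC\) define a holomorphic line bundle \(\mathcal L\) on \(X\times\widehat\Lambda\). Write \(L_\chi\) for its restriction to \(X\times\{\chi\}\). The action of \(\widetilde\Gamma\) on \(\widetilde X\) makes \(\mathcal L\) a \(\widetilde\Gamma\)-bundle, with trivial action on \(\widehat\Lambda\). An element \(\lambda\in\Lambda\) acts on \(L_\chi\) by the scalar \(\chi(\lambda)\). In rational cohomology,
\[
c_1(\mathcal L)=\pm\sum_j\eta_j\times\xi_j,
\]
where \((\xi_j)\) is a basis of \(H^1(\widehat\Lambda,\ZZ)=\Lambda\), and \((\eta_j)\) is the dual basis of \(\Hom(\Lambda,\ZZ)\subseteq H^1(X,\ZZ)\).

For \(\ell\in\Hom(\Lambda,\RR)\), let \(S_\ell=\{\chi\mid\log|\chi|=\ell\}\). This is a translate of the compact torus \(S_0\), and a deformation retract of \(\widehat\Lambda\). For a holomorphic vector bundle \(B\) on \(X\), the operators \(\bar\partial+\bar\partial^*\) of the bundles \(B\otimes L_\chi\) have an index \(\Ind(B)\in K(S_\ell)\). The index theorem for families \cite{AS4} gives
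\begin{equation}\label{eq:index}
\ch\Ind(B)=\int_X\ch(B)\,e^{c_1(\mathcal L)}\td(X)\in H^*(S_\ell,\CC).
\end{equation}

Suppose now that \(g\in\widetilde\Gamma\) has finite order and that \(B\) is a \(\Gamma\)-bundle. With \(g\)-invariant metrics, the operators split according to the eigenvalues \(\zeta\) of \(g\), and \(\Ind(B)=\sum_\zeta\Ind(B)_\zeta\). Put \(\ch_g\Ind(B)=\sum_\zeta\zeta\ch\Ind(B)_\zeta\). For a component \(C\) of the fixed locus \(X^g\), define \(\ch_g(B|_C)\) in the same way from the eigenbundles of \(B|_C\); it is multiplicative under tensor products. The Lefschetz formula for families reads
\begin{equation}\label{eq:lefschetz}
\ch_g\Ind(B)=\sum_C\int_C\ch_g(B|_C)\,\Theta_C,
\end{equation}
where the classes \(\Theta_C\in H^*(C\times S_\ell,\CC)\) do not depend on \(B\) (see \cite[\S1]{LM}). When \(\Lambda=0\), this is the holomorphic Lefschetz formula of \cite[\S4]{AS3}. Neither formula requires a K\"ahler metric. We extend both linearly to formal complex combinations of bundles.

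Define
\[
w_i=\sum_{j=0}^i(-1)^{i-j}\binom{n-j}{i-j}\Big[\bigwedge\nolimits^jT_X\Big],
\qquad w=w_{i_1}\cdots w_{i_l}.
\]
If \(x_1,\dots,x_n\) are the Chern roots of \(X\), then \(\ch(w_i)\) is the \(i\)-th elementary symmetric function of the \(e^{x_j}-1\). Hence
\[
\ch(w)=c_{i_1}(X)\cdots c_{i_l}(X)+\text{terms of higher degree}.
\]
Each bundle occurring in \(w\) is a \(\Gamma\)-equivariant direct summand of \(E^{\otimes j}\) for some \(j\le n\).

\begin{lemma}\label{lem:nonzero}
Let \(u\) be a formal complex combination of holomorphic vector bundles with \(\rk u\ne0\). Then \(\ch\Ind(uw)\ne0\) in \(H^*(S_\ell,\CC)\) for every \(\ell\).
\end{lemma}

\begin{proof}
By \eqref{eq:index}, the coefficient of \(\xi_{j_1}\cdots\xi_{j_k}\), for \(j_1<\dots<j_k\), is
\[
\pm\rk(u)\int_Xc_{i_1}(X)\cdots c_{i_l}(X)\,\eta_{j_1}\cdots\eta_{j_k}.
\]
Indeed, all other terms have degree greater than \(2n\) on \(X\). Since \eqref{eq:higher} is non-zero, so is one of these coefficients.
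\end{proof}

\subsection{Construction of the Representation}

We first split the central extension over \(\RR\). Write \(\Lambda_\RR=\Lambda\otimes\RR\).

\begin{lemma}\label{lem:rotation}
The inclusion \(\Lambda\to\Lambda_\RR\) extends to a homomorphism \(\theta\colon\widetilde\Gamma\to\Lambda_\RR\).
\end{lemma}

\begin{proof}
Let \(\ell\in\Hom(\Lambda,\RR)\). A family of invertible operators has index zero. So Lemma~\ref{lem:nonzero}, with \(u=1\), gives \(\chi\in S_\ell\) such that \(H=H^*(X,W\otimes L_\chi)\) is non-zero. The homomorphism
\[
\widetilde\Gamma\longrightarrow\RR,\qquad g\longmapsto\frac{\log|\det(g|_H)|}{\dim H}
\]
restricts to \(\log|\chi|=\ell\) on \(\Lambda\). Now let \(\ell\) run through a basis of \(\Hom(\Lambda,\RR)\).
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:detect}
Let \(g\in\widetilde\Gamma\) have prime order. Then \(g\) acts non-trivially on \(H^*(X,W\otimes L_\chi)\) for some \(\chi\in S_0\).
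\end{lemma}

\begin{proof}
Since \(\Lambda\) is torsion-free, the image of \(g\) in \(\Gamma\) has the same prime order \(p\). By the Smith--Floyd inequality
\[
\dim H^*(X^g,\mathbb F_p)\le\dim H^*(X,\mathbb F_p)
\]
(see \cite[Chapter~III]{Bre}), the fixed locus has at most \(\beta\) components.

For a component \(C\), let \(t_C\) be the trace of \(g\) on \(E_x\), where \(x\in C\); it does not depend on \(x\). By Lemma~\ref{lem:rigid}(1) and T-faithfulness, \(g\) acts non-trivially on \(E_x\). Its eigenvalues are roots of unity, so \(t_C\ne\rk E\). Put
\[
u=\prod_C\big([E]-t_C[\OO_X]\big)^{n+1},
\]
with \(u=1\) if \(X^g\) is empty. Then \(\rk u\neq0\), and Lemma~\ref{lem:nonzero} gives \(\ch\Ind(uw)\neq0\) on \(S_0\).

On the other hand, the class \(\ch_g(E|_C)-t_C\) has no term of degree zero, so its \((n+1)\)-st power vanishes. Thus \(\ch_g(u|_C)=0\) for every \(C\), and \eqref{eq:lefschetz} gives \(\ch_g\Ind(uw)=0\).

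It follows that \(\ch_g\Ind(B)\ne\ch\Ind(B)\) for some bundle \(B\) occurring in \(uw\). Hence \(\Ind(B)_\zeta\neq0\) for some \(\zeta\ne1\). The corresponding family of operators is not everywhere invertible, so \(\zeta\) is an eigenvalue of \(g\) on \(H^*(X,B\otimes L_\chi)\) for some \(\chi\in S_0\). By the choice of \(N\), the bundle \(B\) is an equivariant direct summand of \(W\).
\end{proof}

\begin{lemma}\label{lem:finite}
In Lemma~\ref{lem:detect}, the character \(\chi\) can be chosen in a finite set \(\Sigma\subseteq S_0\) independent of \(g\).
\end{lemma}

\begin{proof}
Let \(h(\chi)=\dim H^*(X,W\otimes L_\chi)\). The sets \(\{h\ge m\}\) are closed analytic subsets of \(\widehat\Lambda\). So \(h\) takes finitely many values on \(S_0\), and its level sets in \(S_0\) are relatively compact semianalytic sets. Such sets have finitely many connected components \cite[\S2]{BM88}. Let \(\Sigma\) consist of one point from each component.

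Given \(g\), write \(h=h'+h''\), where \(h'\) is the dimension of the \(g\)-invariant subspace and \(h''\) is the sum of the dimensions of the other eigenspaces. Both are kernel dimensions of continuous families of Fredholm operators, so both are upper semicontinuous. On a level set of \(h\) they are therefore locally constant. Since \(h''\) is positive somewhere on \(S_0\), it is positive at a point of \(\Sigma\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
In case (1), \(S_0\) is a point and the assertion is Lemma~\ref{lem:detect}.

In case (2), \(\theta\) induces \(\bar\theta\colon\Gamma\to\Lambda_\RR/\Lambda\), and the projection \(\ker\theta\to\ker\bar\theta\) is an isomorphism. Extend each \(\chi\in\Sigma\) to a character \(\tilde\chi\) of \(\Lambda_\RR\). Twist the representation of \(\widetilde\Gamma\) on \(H^*(X,W\otimes L_\chi)\) by \((\tilde\chi\circ\theta)^{-1}\). The result is trivial on \(\Lambda\), so it is a representation \(\rho_\chi\) of \(\Gamma\). View \(\Lambda_\RR/\Lambda\) as a group of diagonal matrices, and put
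\[
\rho=\bar\theta\oplus\bigoplus_{\chi\in\Sigma}\rho_\chi.
\]
An element of prime order in \(\ker\rho\) would lift to an element of the same order in \(\ker\theta\). This lift would act trivially on \(H^*(X,W\otimes L_\chi)\) for all \(\chi\in\Sigma\), contrary to Lemma~\ref{lem:finite}.
\end{proof}

\section{Equivariant Fibrations}

An extension of T-Jordan groups need not be T-Jordan. Here we treat two kinds of fibrations over a base in class \(\mathcal C\). We carry a vector bundle along, in order to pass later to invariant subvarieties.

Call a compact complex manifold \(F\) \emph{admissible} if it is aspherical, \(\pi_1(F)\) is virtually polycyclic, and the torsion subgroups of \(\Aut(F)\) are locally finite. A point is admissible.

\begin{proposition}\label{prop:admissible}
Let \(f\colon X\to Y\) be a \(\Gamma\)-equivariant holomorphic submersion of compact complex manifolds with connected fibres. Suppose that \(Y\) is in class \(\mathcal C\), that some fibre \(F\) is admissible, and that \(X\) carries a T-faithful \(\Gamma\)-bundle \(V\). Then \(\Gamma\) is T-Jordan.
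\end{proposition}

\begin{proof}
By Theorem~\ref{thm:jm}, we may assume that \(\Gamma\) acts on \(Y\) through \(A=\Aut_0(Y)\). We check the two conditions of Lemma~\ref{lem:burnside}.

\emph{Step 1: local finiteness.}
Let \(G\le\Gamma\) be torsion. Let \(G_1\) be the kernel of its action on \(Y\), and \(G_2\) the kernel of the action of \(G_1\) on \(F\). By Lemma~\ref{lem:rigid}, \(G_2\) acts trivially on \(X\) and embeds in \(\GL(V_x)\) for any \(x\in X\). So \(G/G_1\) and \(G_2\) are locally finite by Theorem~\ref{thm:lee}. The group \(G_1/G_2\) is locally finite because \(F\) is admissible. Hence \(G\) is locally finite.

\emph{Step 2: an auxiliary aspherical manifold.}
The group \(\Gamma\) acts by conjugation on the finite-dimensional algebra \(R=H^0(X,\End V)\). Let \(e_1,\dots,e_s\) be the primitive idempotents of the centre \(Z(R)\). After passing to a finite-index subgroup, \(\Gamma\) fixes each of them. Then \(V\) is the direct sum of the \(\Gamma\)-bundles \(V_i=e_iV\); put \(r_i=\rk V_i\).

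Let \(P\to X\) be the fibre product of the circle bundles \((\det V_i\setminus0)/\RR_{>0}\), with \(P=X\) if \(V=0\). The group \(\Gamma\) acts smoothly on \(P\). The composite \(q\colon P\to Y\) is a smooth fibre bundle whose fibre is a torus bundle over \(F\).

Take \(T\le A\) as in Lemma~\ref{lem:torus}. An effective action of a compact torus on a connected manifold has a free orbit; choose \(y\in Y\) with trivial stabiliser in \(T\). For \(a\in A\), put
\[
M_a=q^{-1}(aTy).
\]
This is the pullback of the bundle \(q\) by the embedding \(T\to Y\), \(t\mapsto aty\). Since \(A\) is connected, these embeddings are homotopic. So all the \(M_a\) are diffeomorphic to one closed manifold \(M\). Being an iterated bundle built from \(F\) and two tori, \(M\) is aspherical with virtually polycyclic fundamental group.

\emph{Step 3: the Jordan property.}
Let \(G\le\Gamma\) be finite. Below, ``bounded'' means bounded independently of \(G\). Apply in turn Lemma~\ref{lem:torus}, Lemma~\ref{lem:aspherical} for \(M\), and Jordan's theorem. After replacing \(G\) by a subgroup of bounded index, we may assume that:
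\begin{enumerate}
\item[(a)] the image of \(G\) in \(A\) lies in some \(aTa^{-1}\), so that \(G\) preserves \(M_a\);
\item[(b)] if \(K\) is the kernel of the action on \(M_a\), then \(G/K\) is abelian with a bounded number of generators;
\item[(c)] the image of \(G\) in \(\GL(R)\) is abelian.
\end{enumerate}

The group \(K\) fixes \(ay\), whose stabiliser in \(aTa^{-1}\) is trivial. So \(K\) acts trivially on \(Y\). It also acts trivially on \(f^{-1}(ay)\). By Lemma~\ref{lem:rigid}, \(K\) acts trivially on \(X\), and it embeds both in \(R^\times\) and in \(\GL(V_x)\). By Jordan's theorem, finite subgroups of \(\GL(V_x)\) have a bounded number of generators. Together with (b), this shows that \(G\) is generated by a bounded number \(d\) of elements.

Let \(c\in[G,G]\). By (b) we have \(c\in K\subseteq R^\times\), and by (c) we have \(c\in Z(R)\). Each \(e_iZ(R)\) is a finite-dimensional commutative local \(\CC\)-algebra, so its units of finite order are scalars. Thus \(c\) acts on \(V_i\) by a root of unity \(\lambda_i\). As \(c\) is trivial on \(M_a\), we get \(\lambda_i^{r_i}=1\). Hence \(|[G,G]|\le r_1\cdots r_s\).

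The same number bounds the size of every conjugacy class of \(G\). The centre of \(G\) is the intersection of the centralisers of \(d\) generators, so its index is at most \((r_1\cdots r_s)^d\).
\end{proof}

\begin{proposition}\label{prop:fibre_chern}
Let \(f\colon X\to Y\) be a surjective \(\Gamma\)-equivariant morphism from a compact complex manifold to a variety in class \(\mathcal C\). Suppose that the general fibre \(F\) is connected and has a non-zero Chern number, and that \(X\) carries a T-faithful \(\Gamma\)-bundle \(V\). Then \(\Gamma\) is T-Jordan.
\end{proposition}

\begin{proof}
Let \(N\) be the integer attached to \(F\) in \eqref{eq:W}; it depends only on the topology of \(F\). Let \(\mathcal T_{X/Y}\) be the relative tangent sheaf, and consider the coherent \(\Gamma\)-sheaf
\[
\mathcal W=\bigoplus_{i\ge0}\bigoplus_{j=0}^NR^if_*\big((\mathcal T_{X/Y}\oplus V)^{\otimes j}\big).
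\]
Let \(m\) be its generic rank. The Grassmannian of rank \(m\) quotients of \(\mathcal W\) has a unique irreducible component dominating \(Y\), and this component is bimeromorphic to \(Y\). Let \(Y'\) be an equivariant resolution of it, and let \(Q\) be the tautological quotient bundle on \(Y'\).

We claim that \(Q\) is T-faithful. Suppose that \(g\in\Gamma\) has prime order and acts trivially on \(Q\). Then \(g\) acts trivially on \(Y\), and on the fibre of \(\mathcal W\) at a general point \(y\). By base change this fibre is
\[
H^*\Big(F,\bigoplus_{j=0}^N(T_F\oplus V|_F)^{\otimes j}\Big),\qquad F=f^{-1}(y).
\]
By Lemma~\ref{lem:rigid}(2), \(V|_F\) is a T-faithful \(\langle g\rangle\)-bundle. This contradicts Theorem~\ref{thm:linear}(1), and the claim follows. Now apply Proposition~\ref{prop:admissible} to the identity map of \(Y'\) and the bundle \(Q\).
\end{proof}

\section{K\"ahler Reduction and Minimal Actions}

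We make the K\"ahler reduction equivariant by placing its base in a cycle space. This is a standard device; compare the Chow reduction in \cite{Nak}.

\begin{lemma}\label{lem:reduction}
Let \(X\) be a variety and \(d=\delta(X)\). There are a variety \(Y\) in class \(\mathcal C\), of dimension \(\dim X-d\), an action of \(\Aut(X)\) on \(Y\), and an equivariant dominant meromorphic map \(\psi\colon X\dashrightarrow Y\) with irreducible general fibre. Moreover, if \(X_1\subseteq X\times Y\) is the graph of \(\psi\), then all fibres of \(X_1\to Y\) have dimension at most \(d\).
\end{lemma}

We call \(\psi\) the \emph{K\"ahler reduction} of \(X\).

\begin{proof}
By resolution and Stein factorisation, there are a modification \(X'\to X\) with \(X'\) smooth, and a surjection \(X'\to Y'\) with connected fibres, where \(Y'\) is in class \(\mathcal C\) and has dimension \(\dim X-d\). The images in \(X\) of the general fibres are distinct \(d\)-dimensional subvarieties. By flattening \cite{Hir}, they define a generically injective morphism from a modification of \(Y'\) to the Barlet space of \(d\)-cycles of \(X\) \cite{Bar}. Its image \(Y\) is a variety bimeromorphic to \(Y'\). Let \(\psi\colon X\dashrightarrow Y\) be the induced map. It sends a general point to the fibre through that point.

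Let \(g\in\Aut(X)\). The image of \((\psi,\psi\circ g)\) in \(Y\times Y\) is in class \(\mathcal C\). By the definition of \(d\), it is generically finite over the first factor. So \(\psi\circ g\) is constant on the general fibre of \(\psi\), which is irreducible. In other words, \(\psi(gx)=g_*\psi(x)\) for general \(x\). Hence the automorphism \(g_*\) of the Barlet space preserves \(Y\), and \(\psi\) is equivariant.

Finally, \(X_1\) lies in the closed set of pairs \((x,y)\) such that \(x\) belongs to the support of the cycle \(y\). This bounds the dimension of the fibres.
\end{proof}

An action on a variety \(Z\) is \emph{minimal} if \(\emptyset\) and \(Z\) are the only invariant closed analytic subsets.

\begin{lemma}\label{lem:minimal}
Let \(\Gamma\) act minimally on a variety \(Z\). Then \(Z\) is smooth, and its K\"ahler reduction is a holomorphic submersion \(f\colon Z\to Y\) onto a manifold, with connected fibres. Every fibre \(F\) satisfies
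\begin{equation}\label{eq:star}
H^0(F,K_F^{\otimes m})\ne0\ \Longrightarrow\ K_F^{\otimes m}\simeq\OO_F\qquad\text{for all }m\in\ZZ.
\end{equation}
\end{lemma}

\begin{proof}
Consider in turn the singular locus of \(Z\), the indeterminacy locus of the K\"ahler reduction \(f\), the preimage of the singular locus of \(Y\), and the critical locus of \(f\). Each is a proper invariant closed analytic subset, so each is empty. All fibres are then diffeomorphic to the general one, and hence connected.

Let \(L=K_Z^{\otimes m}\), so that \(L|_F\simeq K_F^{\otimes m}\), and suppose that \(H^0(F,L|_F)\neq0\). The locus where the dimension of this space jumps is invariant and analytic, hence empty. So \(f_*L\) is a non-zero vector bundle whose fibres are the spaces of sections on the fibres of \(f\). The cokernel of \(f^*f_*L\to L\) has proper invariant support, so it vanishes. We obtain a morphism \(Z\to\mathbb P(f_*L)\) over \(Y\).

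The image of this morphism is in class \(\mathcal C\), so it has dimension \(\dim Y\). Thus the complete linear system of \(L\) on a general fibre maps that fibre to a point, and \(f_*L\) has rank one. The surjection \(f^*f_*L\to L\) is then an isomorphism.
\end{proof}

\section{Surfaces with Vanishing Chern Numbers}

\begin{proposition}\label{prop:surfaces}
Let \(F\) be a smooth compact complex surface with \(c_1^2=c_2=0\) which satisfies \eqref{eq:star}. Then \(F\) is admissible.
\end{proposition}

\begin{proof}
Noether's formula gives \(\chi(\OO_F)=0\), and \eqref{eq:star} gives \(\kappa(F)\le0\). By the Enriques--Kodaira classification \cite[Chapter~VI]{BHPV}, a minimal model of \(F\) is a torus, a bielliptic surface, a primary or secondary Kodaira surface, a ruled surface over an elliptic curve, or a surface of class VII. All of these have \(c_2\ge0\). Since blowing up increases \(c_2\), the surface \(F\) is itself minimal. In class VII we have \(b_2=c_2=0\), so \(F\) is then a Hopf or an Inoue surface \cite{Bog,Tel}.

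\emph{Ruled and Hopf surfaces do not occur.}
It suffices to find a finite \'etale cover \(F'\to F\), of degree \(e\) say, and a non-zero section of \(K_{F'}^{-1}\) having a zero. Its norm is a non-zero section of \(K_F^{\otimes(-e)}\) having a zero, which contradicts \eqref{eq:star}.

If \(F\) is ruled over an elliptic curve, pull it back by an isogeny of degree two. We get \(F'=\mathbb P(\mathcal E)\), with \(\mathcal E\) of rank two and even degree. By \cite{Ati}, either \(\mathcal E\) is decomposable or it is a twist of the non-split self-extension of the trivial bundle. In both cases it has a non-zero traceless endomorphism. This gives a non-zero section of the relative tangent bundle, which is \(K_{F'}^{-1}\). The section has a zero on each ruling.

If \(F\) is a Hopf surface, it has a finite \'etale cover \(F'=(\CC^2\setminus\{0\})/\langle\gamma\rangle\), where
\[
\gamma(z_1,z_2)=(az_1+\lambda z_2^m,\,bz_2),\qquad (a-b^m)\lambda=0
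\]
(see \cite{Kod}). Take the section \(z_1z_2\,\partial_{z_1}\wedge\partial_{z_2}\) if \(\lambda=0\), and \(z_2^{m+1}\,\partial_{z_1}\wedge\partial_{z_2}\) if \(\lambda\neq0\).

\emph{The remaining surfaces are admissible.}
They have universal cover \(\CC^2\) or \(\mathbb H\times\CC\), where \(\mathbb H\) is the upper half-plane, and virtually polycyclic fundamental group \cite{BHPV,Ino}. Let \(G\le\Aut(F)\) be torsion. We show that \(G\) is locally finite.

For tori and bielliptic surfaces this follows from Theorem~\ref{thm:jm}.

For a Kodaira surface, the algebraic reduction is an \(\Aut(F)\)-equivariant elliptic fibration over a curve. By Lemma~\ref{lem:rigid}(2), \(G\) is an extension of two torsion groups which act faithfully on smooth compact curves, namely the base and a general fibre. Both are locally finite.

For an Inoue surface, the deck group acts on the factor \(\mathbb H\) by affine maps, one of which is a non-trivial translation \cite{Ino}. So \(\infty\) is their only common fixed point on \(\partial\mathbb H\). By Liouville's theorem, every automorphism of \(\mathbb H\times\CC\) has the form
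\[
(z_1,z_2)\longmapsto\big(s(z_1),\,a(z_1)z_2+b(z_1)\big),\qquad s\in\Aut(\mathbb H).
\]
If it normalises the deck group, then \(s\) fixes \(\infty\) and is therefore affine. The maps of this form with \(s\) affine constitute a solvable group. Hence \(\Aut(F)\) is solvable, and \(G\) is locally finite.
\end{proof}

\section{Summary}

We now assemble the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
Parts (1) and (2) are Theorem~\ref{thm:linear} with \(V=0\). The subgroup in (2) is thick in \(\Aut(X)\), and all its torsion subgroups embed in one group \(\GL_m(\CC)\). By Theorem~\ref{thm:lee}, this proves (3) when \(X\) itself has a non-zero higher Chern number.

Suppose that a finite \'etale cover \(X'\) has one. Pullback to a further finite cover multiplies this number by the degree. As \(\pi_1(X)\) is finitely generated, we may therefore assume that \(\pi_1(X')\) is characteristic in \(\pi_1(X)\). Then all automorphisms of \(X\) lift to \(X'\). The lifts of the elements of a torsion group \(G\le\Aut(X)\) form a torsion subgroup of \(\Aut(X')\). An abelian subgroup of bounded index in it projects to one in \(G\).
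\end{proof}

The passage to an invariant subvariety in the next proof adapts the normal bundle argument of Meng, Perroni and Zhang \cite{MPZ}, which is also used in \cite[\S4]{Jia}.

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
The first assertion is the case \(X_0=X\) of the second. Let \(\Gamma_0\le\Aut(X)\) be a finite-index subgroup preserving \(X_0\). Let \(X_1\) be the graph of the K\"ahler reduction \(X_0\dashrightarrow Y_0\), with projection \(\mu\colon X_1\to X_0\subseteq X\).

Among the non-empty subvarieties of \(X_1\) whose stabiliser in \(\Gamma_0\) has finite index, choose one, \(Z\), of least dimension. Let \(\Gamma\) be its stabiliser. It is enough to prove that \(\Gamma\) is T-Jordan. The action of \(\Gamma\) on \(Z\) is minimal, because an invariant closed analytic subset has only finitely many irreducible components.

The image of \(Z\) in \(Y_0\) is in class \(\mathcal C\), and the fibres of \(Z\to Y_0\) have dimension at most two by Lemma~\ref{lem:reduction}. Hence \(\delta(Z)\le2\). The \(\Gamma\)-bundle \(V=(\mu^*T_X)|_Z\) is T-faithful. Indeed, an element acting trivially on \(V\) fixes a point of \(X\) with trivial differential, so Lemma~\ref{lem:rigid}(1) applies.

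By Lemma~\ref{lem:minimal}, \(Z\) is smooth, and it has an equivariant submersion onto a manifold in class \(\mathcal C\). The fibres \(F\) are connected, have dimension at most two, and satisfy \eqref{eq:star}. If \(\dim F>0\) and \(F\) has a non-zero Chern number, we conclude by Proposition~\ref{prop:fibre_chern}. Otherwise \(F\) is a point, an elliptic curve, or a surface as in Proposition~\ref{prop:surfaces}. In each case \(F\) is admissible, and we conclude by Proposition~\ref{prop:admissible}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
Let \(X'\) be an equivariant resolution of the graph of the K\"ahler reduction \(X\dashrightarrow Y\). Since \(\chi(\OO)\) is a bimeromorphic invariant of compact complex manifolds, we may take for \(F\) the general fibre of \(X'\to Y\). If \(F\) is a point, Theorem~\ref{thm:jm} applies. Otherwise \(F\) has a non-zero Chern number by Riemann--Roch, and we apply Proposition~\ref{prop:fibre_chern} with \(V=0\).
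\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threefold}]
Case (1) is Theorem~\ref{thm:chern}. In case (2) we have \(\delta(X)\le2\), and Theorem~\ref{thm:defect} applies. In case (3), apply the same theorem to an irreducible component \(X_0\) of the analytic Zariski closure of the orbit; here \(\delta(X_0)\le\dim X_0\le2\). In case (4), we may assume by (2) that \(a(X)=0\). Then \(X\) contains only finitely many irreducible surfaces \cite{FF}. Their union is non-empty and invariant, so (3) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ati} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{AS3} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{AS4} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. IV}, Ann. of Math. \textbf{93} (1971), 119--138.

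\bibitem{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem{Bar} D. Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. \textbf{482}, Springer, 1975, 1--158.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BM88} E. Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{BM} E. Bierstone and P.~D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{Bog} F.~A. Bogomolov, \emph{Classification of surfaces of class \(\mathrm{VII}_0\) with \(b_2=0\)}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 273--288.

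\bibitem{BW} W.~M. Boothby and H.-C. Wang, \emph{On the finite subgroups of connected Lie groups}, Comment. Math. Helv. \textbf{39} (1965), 281--294.

\bibitem{Bre} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CPS} B. Csik\'os, L. Pyber and E. Szab\'o, \emph{Diffeomorphism groups of compact 4-manifolds are not always Jordan}, arXiv:1411.7524.

\bibitem{DS} J. Daura Serrano, \emph{Actions of large finite groups on aspherical manifolds}, arXiv:2407.13602.

\bibitem{FF} G. Fischer and O. Forster, \emph{Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen}, J. Reine Angew. Math. \textbf{306} (1979), 88--93.

\bibitem{Fuj} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem{Gol} A. Golota, \emph{Finite groups acting on compact complex parallelizable manifolds}, arXiv:2302.13513.

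\bibitem{Hir} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem{Ino} M. Inoue, \emph{On surfaces of class \(\mathrm{VII}_0\)}, Invent. Math. \textbf{24} (1974), 269--310.

\bibitem{Jia} J. Jia, \emph{Automorphism groups of compact complex surfaces: T-Jordan property, Tits alternative and solvability}, arXiv:2208.07336.

\bibitem{JM} J. Jia and S. Meng, \emph{Equivariant K\"ahler model for Fujiki's class}, arXiv:2201.06748.

\bibitem{Kod} K. Kodaira, \emph{On the structure of compact complex analytic surfaces. II}, Amer. J. Math. \textbf{88} (1966), 682--721.

\bibitem{Lee} D.~H. Lee, \emph{On torsion subgroups of Lie groups}, Proc. Amer. Math. Soc. \textbf{55} (1976), 424--426.

\bibitem{LR} K.~B. Lee and F. Raymond, \emph{Seifert fiberings}, Math. Surveys Monogr. \textbf{166}, Amer. Math. Soc., 2010.

\bibitem{Li} X. Li, \emph{On classification of Class VII surfaces}, arXiv:2612.13323.

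\bibitem{LM} K. Liu and X. Ma, \emph{On family rigidity theorems. I}, Duke Math. J. \textbf{102} (2000), 451--474.

\bibitem{Log} K. Loginov, \emph{Jordan property for groups of bimeromorphic self-maps of complex manifolds with large Kodaira dimension}, arXiv:2209.12032.

\bibitem{LMZ} Y. Luo, S. Meng and D.-Q. Zhang, \emph{Jordan property for automorphism groups of compact varieties}, arXiv:2502.16956.

\bibitem{Lus} G. Lusztig, \emph{Novikov's higher signature and families of elliptic operators}, J. Differential Geom. \textbf{7} (1972), 229--256.

\bibitem{MPZ} S. Meng, F. Perroni and D.-Q. Zhang, \emph{Jordan property for automorphism groups of compact spaces in Fujiki's class \(\mathcal C\)}, arXiv:2011.09381.

\bibitem{MiR} I. Mundet i Riera, \emph{Finite group actions on homology spheres and manifolds with nonzero Euler characteristic}, J. Topol. \textbf{12} (2019), 744--758.

\bibitem{Nak} N. Nakayama, \emph{Intersection sheaves over normal schemes}, J. Math. Soc. Japan \textbf{62} (2010), 487--595.

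\bibitem{OAI} OpenAI, \emph{Global spherical shells on minimal surfaces of class VII}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{PS} Yu. Prokhorov and C. Shramov, \emph{Automorphism groups of compact complex surfaces}, arXiv:1708.03566.

\bibitem{Sav} A. Savelyeva, \emph{Automorphisms of Hopf manifolds}, arXiv:2012.02270.

\bibitem{Tel} A. Teleman, \emph{Projectively flat surfaces and Bogomolov's theorem on class \(\mathrm{VII}_0\) surfaces}, Internat. J. Math. \textbf{5} (1994), 253--264.

\bibitem{Var} J. Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989), 13--52.

\bibitem{Weh} B.~A.~F. Wehrfritz, \emph{Two remarks on polycyclic groups}, Bull. London Math. Soc. \textbf{26} (1994), 543--548.

\end{thebibliography}

\end{document}
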